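\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\T}{\mc{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Length functions and the geometry of ideal triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that length functions of closed curves and measured laminations are convex in the shear coordinates of an arbitrary maximal lamination, and strictly convex when every leaf is crossed. The gap in the convexity inequality is bounded below by the integral of a lower semicontinuous function on the space of geodesics, which is computed inside finitely many ideal triangles. The argument takes place in the hyperbolic plane and applies to all geodesic currents.
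\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least $2$, with fundamental group $\Gamma$ and {\em Teichmüller space} $\T$. A maximal geodesic lamination $\lambda$ cuts every hyperbolic structure on $\Sigma$ into ideal triangles. All ideal triangles are isometric, so two structures differ only in how the triangles are displaced with respect to each other. These displacements are the {\em shear coordinates} of Thurston \cite{T86} and Bonahon \cite{Bo96}, which identify $\T$ with a convex cone in a vector space $\mc{H}(\lambda;\mb{R})$.

\subsection*{Length functions}
The purpose of this article is to give a simple proof of the following result, which is Theorem 3 of Mazzoli and Viaggi \cite{MV22}.

\begin{mainthm}
\label{thm:convex}
Let $\lambda$ be a maximal lamination, and regard $\T$ as a convex subset of $\mc{H}(\lambda;\mb{R})$.
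\begin{enumerate}[(a)]
\item For every $\gamma\in\Gamma-\{1\}$, simple or not, the length $L_\gamma$ is a convex function on $\T$. It is strictly convex if $\gamma$ meets every leaf of $\lambda$ essentially, that is, if its geodesic representative crosses every leaf.
\item For every measured lamination $\mu$, the length $L_\mu$ is a convex function on $\T$. It is strictly convex if every leaf of $\lambda$ has a transverse intersection with the support of $\mu$.
\end{enumerate}
\end{mainthm}

The prototype is Kerckhoff's convexity along earthquakes \cite{K83}. Bestvina, Bromberg, Fujiwara, and Souto \cite{BBFS13} proved (a) when $\lambda$ has finitely many leaves. For general $\lambda$, the non-strict part of (a) can also be obtained from products of positive matrices, as in the work of Gupta \cite{Gu26} on Hitchin representations.

The delicate point is strictness in (b), since strict inequalities are lost when a lamination is approximated by curves. Théret \cite{The14} proves it using train tracks and a theory of length for non-geodesic laminations. Gendulphe \cite{Ge15} differentiates twice along transverse Hölder distributions, and obtains the finer conclusion that the Hessian is positive definite. Mazzoli and Viaggi \cite{MV22} use pleated surfaces in anti de Sitter 3-manifolds, and decompose the approximating curves into loops whose axes are controlled by quasi-geodesic estimates.

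\subsection*{The defect}
We instead prove an inequality for closed curves whose error term survives in the limit. Let $\mc{G}$ be the space of geodesics of the universal cover of $\Sigma$. Closed curves and measured laminations are examples of {\em geodesic currents}, that is, of $\Gamma$-invariant Radon measures on $\mc{G}$. We write $L_X(\mu)=L_\mu(X)$ for the length of a current $\mu$ at $X\in\T$.

\begin{mainthm}
\label{thm:defect}
Let $X,Y\in\T$ and $t\in(0,1)$, and let $Z=(1-t)X+tY$ in the shear coordinates of $\lambda$. There is a lower semicontinuous function $E:\mc{G}\to[0,\infty)$ such that, for every geodesic current $\mu$:
\begin{enumerate}[(a)]
\item We have
\begin{equation}
\label{eq:main}
L_Z(\mu)+\int_{\mc{G}}E\,{\rm d}\mu\le(1-t)L_X(\mu)+tL_Y(\mu).
\end{equation}
\item If every leaf of $\lambda$ crosses a geodesic in $\supp(\mu)$ and $\int E\,{\rm d}\mu=0$, then $X=Y$.
\end{enumerate}
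\end{mainthm}

Both parts of Theorem \ref{thm:convex} are special cases.

\subsection*{A two-dimensional proof}
A geodesic that passes through an ideal triangle enters and exits at two points, and the distance between them is a strictly convex function of their positions on the sides. We average the positions found in $X$ and in $Y$, and define $E$ to be the length saved by doing so. Since the shears of $Z$ are the averages of those of $X$ and $Y$, the averaged segments of a closed geodesic fit together in $Z$. This proves \eqref{eq:main} for closed curves, and semicontinuity extends it to currents. If no length is saved, then a single isometry takes all the triangles of $X$ to those of $Y$.

Cutting a geodesic by wedges and using convexity in each wedge is an idea of \cite{BBFS13}. That paper and \cite{The14} are the closest to this one. The principle that each visit to a fixed open set of geodesics saves a definite amount of length comes from \cite{MV22}. Our contribution is to express the saving as a function on $\mc{G}$, so that no curve or lamination has to be built from $\mu$, and to treat every $\lambda$ at once with one application of the triangle inequality. The anti de Sitter results of \cite{MV22} are neither used nor reproved. We rely only on the definition of shear coordinates and on the standard facts stated in Section \ref{sec:background}.

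\subsection*{Structure of the article}
\begin{itemize}
\item Section \ref{sec:background} fixes notation and expresses shears as differences of heights.
\item Section \ref{sec:triangle} treats a single ideal triangle and defines $E$.
\item Section \ref{sec:convexity} contains the proofs of Theorems \ref{thm:convex} and \ref{thm:defect}.
\end{itemize}

\section{Teichmüller space and shear coordinates}
\label{sec:background}

This section collects the background on laminations, currents, and shears.

\subsection{Geodesic laminations}
For each $W\in\T$ fix a holonomy representation $\rho_W:\Gamma\to{\rm PSL}_2(\mb{R})$. It determines an equivariant orientation preserving identification of $\partial\Gamma$ with $\partial\mb{H}^2$. We view $\mc{G}$ as the space of unordered pairs of distinct points of $\partial\Gamma$, and write $g_W\subset\mb{H}^2$ for the line corresponding to $g\in\mc{G}$. Two geodesics {\em cross} if their endpoints are linked. The distance in $\mb{H}^2$ is denoted by $d$.

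Throughout, $\lambda\subset\mc{G}$ is a fixed {\em maximal lamination}. This is a closed $\Gamma$-invariant set of pairwise non-crossing geodesics, the {\em leaves}, such that the complement of their union $\lambda_W\subset\mb{H}^2$ consists of open ideal triangles, the {\em plaques}. A plaque $P$ is determined by its vertices in $\partial\Gamma$, and $P_W$ denotes its realization for $W$. The action of $\Gamma$ on plaques is free and has finitely many orbits.

We use two classical facts (see \cite[Chapter 8]{ThNotes}, \cite{BS85}, and \cite{Bo96}):
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The set $\lambda_W$ has zero area, and its intersection with any geodesic that is not a leaf has zero length.
\item\label{L2} The tangent lines to a family of pairwise disjoint complete geodesics of $\mb{H}^2$ form a locally Lipschitz line field on their union.
\end{enumerate}

\begin{dfn}[Wedge]
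A geodesic $g$ {\em traverses} a plaque $P$ if it crosses two of its sides. These sides share an ideal vertex, the {\em tip}, and the region of $\mb{H}^2$ between them is the {\em wedge} of $P$ along $g$. If $g$ is oriented, we call them the {\em entry} and {\em exit} sides.
\end{dfn}

\subsection{Currents and their lengths}
Let $\mc{C}$ be the space of geodesic currents with the weak-$*$ topology. An element $\gamma\in\Gamma-\{1\}$ with axis $g$ gives the current
\[
\delta_\gamma:=\sum_{\alpha\in\Gamma/\langle\gamma\rangle}\delta_{\alpha g},
\]
where $\delta_{\alpha g}$ is the Dirac mass at $\alpha g$. Measured laminations are the currents whose support contains no pair of crossing geodesics. From Bonahon \cite{Bo88} we need the following:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The positive multiples of the currents $\delta_\gamma$ are dense in $\mc{C}$.
\item\label{C2} The product of $\mu\in\mc{C}$ with arc length defines a finite measure on the unit tangent bundle of $W$, invariant under the geodesic flow.
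\item\label{C3} The length $L_W:\mc{C}\to[0,\infty)$ is continuous and positively homogeneous, and $L_W(\delta_\gamma)$ is the translation length $L_W(\gamma)$ of $\rho_W(\gamma)$.
\end{enumerate}

\subsection{Shear coordinates}
The {\em midpoint} of a side of an ideal triangle is the foot of the perpendicular from the opposite vertex. The midpoints of two sides lie on one horocycle centered at their common vertex.

\begin{dfn}[Shear, {\cite[Section 2]{Bo96}}]
\label{dfn:shear}
Let $P,Q$ be distinct plaques, realized for $W\in\T$. Let $\ell\subset\partial P$ and $\ell'\subset\partial Q$ be the sides facing each other, oriented to the left as seen from $P$, and let $m,m'$ be their midpoints. The strip between $\ell$ and $\ell'$ is made of the leaves and wedges that separate $P$ from $Q$. Filling each wedge with the geodesics issuing from its tip gives a foliation of the strip, whose orthogonal trajectories define an isometry $\pi:\ell\to\ell'$. The {\em shear} $\sigma_W(P,Q)$ is the signed distance from $\pi(m)$ to $m'$. We set $\sigma_W(P,P):=0$.
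\end{dfn}

By \cite[Theorem A]{Bo96}, the map $W\mapsto\sigma_W$ is injective, and its image is a convex cone in a vector space $\mc{H}(\lambda;\mb{R})$ of functions on pairs of plaques. The equation $Z=(1-t)X+tY$ thus means that
\begin{equation}
\label{eq:shear}
\sigma_Z(P,Q)=(1-t)\sigma_X(P,Q)+t\sigma_Y(P,Q)\quad\text{for all plaques $P,Q$}.
\end{equation}

It is convenient to rephrase Definition \ref{dfn:shear} in terms of a {\em height function}, whose level sets are the orthogonal trajectories.

\begin{lem}
\label{lem:height}
Suppose that the oriented axis $g$ of $\gamma\in\Gamma-\{1\}$ is not a leaf. Then $g$ traverses every plaque that it meets. Given such a plaque $P$ and $W\in\T$, there is a $C^1$ function $u_W:\mb{H}^2\to\mb{R}$ such that:
\begin{enumerate}[(i)]
\item The gradient $\nabla u_W$ is a locally Lipschitz unit vector field. It is tangent to the leaves crossing $g$, and orients them from the right of $g$ to the left.
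\item If $R=P$, or if $g$ traverses $R$ after $P$, then $u_W$ equals $\sigma_W(P,R)$ at the midpoints of the entry and exit sides of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
A plaque contains no complete geodesic, so $g$ crosses some leaf $\ell$. It then crosses all the leaves $\gamma^n\ell$, which converge to the endpoints of $g$ as $n\to\pm\infty$. Hence $g$ traverses every plaque that it meets, and the wedges of these plaques, together with the leaves crossing $g$, fill $\mb{H}^2$.

Foliate the wedges as in Definition \ref{dfn:shear}. This gives a foliation of $\mb{H}^2$ by geodesics crossing $g_W$. Let $V$ be the unit tangent field that orients them from right to left. By \ref{L2}, the $1$-form $\langle V,\bullet\rangle$ is locally Lipschitz. Inside each wedge it is, up to sign, the differential of a Busemann function of the tip. By \ref{L1}, its exterior derivative vanishes almost everywhere, and hence, the form being locally Lipschitz, in the sense of distributions. Therefore $V=\nabla u_W$ for a $C^1$ function $u_W$, which proves (i).

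The function $u_W$ is an arc length parameter on each geodesic of the foliation, and is constant on orthogonal trajectories. In particular, it takes the same value $s_R$ at the midpoints of the entry and exit sides of $R$, and Definition \ref{dfn:shear} reads $\sigma_W(P,R)=s_R-s_P$. Normalizing by $s_P=0$ gives (ii).
\end{proof}

\section{Lengths in an ideal triangle}
\label{sec:triangle}

Here we prove convexity in one triangle and use it to define the function $E$.

\subsection{Moving endpoints along the sides}
Let $\Delta$ be the triangle with vertices $0,1,\infty$ in the upper half-plane. Its vertical sides have midpoints $i$ and $1+i$. We give the pair of points $ie^x$, $1+ie^y$ the {\em coordinates} $(x,y)$, which are their signed distances from the midpoints, and we set
\[
D(x,y):=d(ie^x,1+ie^y).
\]

\begin{lem}
\label{lem:triangle}
The function $D:\mb{R}^2\to(0,\infty)$ is strictly convex.
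\end{lem}

\begin{proof}
The hyperbolic length of a graph $s\mapsto s+ie^{f(s)}$ over $[0,1]$ is
\[
\int_0^1\|(f',e^{-f})\|\,{\rm d}s,
\]
where $\|\bullet\|$ is the Euclidean norm. Given distinct $v_0,v_1\in\mb{R}^2$, the geodesic segments with these endpoint coordinates are such graphs, for functions $f_0\neq f_1$. Let $t\in(0,1)$ and $f:=(1-t)f_0+tf_1$. Convexity of the exponential and of the norm give
\begin{align*}
\|(f',e^{-f})\| &\le\|(f',(1-t)e^{-f_0}+te^{-f_1})\|\\
&\le(1-t)\|(f_0',e^{-f_0})\|+t\|(f_1',e^{-f_1})\|.
\end{align*}
The first inequality is strict on the non-empty open set where $f_0\neq f_1$. Integrating, we get $D((1-t)v_0+tv_1)<(1-t)D(v_0)+tD(v_1)$.
\end{proof}

\subsection{The defect}
From now on, $X,Y,t,Z$ are as in Theorem \ref{thm:defect}.

Suppose that $g\in\mc{G}$ traverses the plaque $P$. For $W\in\T$, identify $P_W$ with $\Delta$ by the orientation preserving isometry that sends the tip to $\infty$. Let $v_P^W(g)\in\mb{R}^2$ be the coordinates of the two points where $g_W$ meets the sides. Thus $g_W\cap P_W$ has length $D(v_P^W(g))$, and $v^W_{\alpha P}(\alpha g)=v_P^W(g)$ for all $\alpha\in\Gamma$.

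\begin{dfn}[Defect]
If $g$ traverses $P$, set
\begin{align*}
\bar v_P(g)&:=(1-t)v_P^X(g)+tv_P^Y(g),\\
E_P(g)&:=(1-t)D(v_P^X(g))+tD(v_P^Y(g))-D(\bar v_P(g)).
\end{align*}
Otherwise set $E_P(g):=0$. Choose representatives $P_1,\dots,P_k$ of the $\Gamma$-orbits of plaques. The {\em defect} is the function $E:=E_{P_1}+\dots+E_{P_k}$.
\end{dfn}

\begin{lem}
\label{lem:defect}
The functions $E_P$ are non-negative and lower semicontinuous, and $E_{\alpha P}(\alpha g)=E_P(g)$ for all $\alpha\in\Gamma$. If $g$ traverses $P$ and $E_P(g)=0$, then $v_P^X(g)=v_P^Y(g)$.
\end{lem}

\begin{proof}
Non-negativity and the last assertion follow from Lemma \ref{lem:triangle}, and invariance follows from that of $v_P^W$. The geodesics traversing $P$ form an open subset of $\mc{G}$. The function $E_P$ is continuous and non-negative on this subset and vanishes elsewhere, so it is lower semicontinuous.
\end{proof}

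\section{Convexity on Teichmüller space}
\label{sec:convexity}

We prove inequality \eqref{eq:main}, first for closed geodesics and then for currents, and finally examine when the defect vanishes.

\subsection{Closed geodesics}

\begin{pro}
\label{pro:loops}
If the axis $g$ of $\gamma\in\Gamma-\{1\}$ is not a leaf of $\lambda$, then \eqref{eq:main} holds for $\mu=\delta_\gamma$.
\end{pro}

\begin{proof}
Orient $g$ in the direction of translation, and fix a plaque $P$ traversed by $g$, with entry side $\ell_1$. Let $\mc{P}$ be the set of plaques traversed by $g$ from $P$, included, to $\gamma P$, excluded. By \ref{L1},
\begin{equation}
\label{eq:sum}
L_W(\gamma)=\sum_{R\in\mc{P}}D(v_R^W(g))\quad\text{for every $W\in\T$}.
\end{equation}
As $j$ ranges over $1,\dots,k$ and $\alpha$ over representatives of $\Gamma/\langle\gamma\rangle$, the plaques $\alpha^{-1}P_j$ represent each $\langle\gamma\rangle$-orbit of plaques exactly once. Hence
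\begin{equation}
\label{eq:unfold}
\int E\,{\rm d}\delta_\gamma=\sum_{j,\alpha}E_{\alpha^{-1}P_j}(g)=\sum_{R\in\mc{P}}E_R(g).
\end{equation}
By \eqref{eq:sum} and \eqref{eq:unfold}, the inequality to be proved is
\begin{equation}
\label{eq:goal}
L_Z(\gamma)\le\sum_{R\in\mc{P}}D(\bar v_R(g)).
\end{equation}

Let $u_X,u_Y,u_Z$ be the height functions of Lemma \ref{lem:height}. For a leaf $\ell$ crossing $g$, write $c_W(\ell):=\ell_W\cap g_W$, and let $z(\ell)$ be the point of $\ell_Z$ at the averaged height:
\[
u_Z(z(\ell))=(1-t)\,u_X(c_X(\ell))+t\,u_Y(c_Y(\ell)).
\]

\begin{claim}
\label{claim:sides}
Let $\ell,\ell'$ be the entry and exit sides of $R\in\mc{P}\cup\{\gamma P\}$. The pair of points $z(\ell),z(\ell')$ on the boundary of $R_Z$ has coordinates $\bar v_R(g)$. In particular,
\[
d(z(\ell),z(\ell'))=D(\bar v_R(g))\quad\text{and}\quad z(\gamma\ell_1)=\rho_Z(\gamma)z(\ell_1).
\]
\end{claim}

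\begin{proof}[Proof of the claim]
Let $\epsilon=1$ if the tip of $R$ is on the left of $g$, and $\epsilon=-1$ otherwise. By Lemma \ref{lem:height}, the point of $\ell_W$ with coordinate $x$ has height $\sigma_W(P,R)+\epsilon x$. If $c_X(\ell)$ and $c_Y(\ell)$ have coordinates $x_X$ and $x_Y$, then \eqref{eq:shear} gives
\[
u_Z(z(\ell))=\sigma_Z(P,R)+\epsilon\,((1-t)x_X+tx_Y).
\]
So $z(\ell)$ has coordinate $(1-t)x_X+tx_Y$, and the same argument applies to $\ell'$. The last identity of the claim follows from $\bar v_{\gamma P}(g)=\bar v_P(g)$.
\end{proof}

\begin{claim}
\label{claim:gaps}
There is $C>0$ such that, for all leaves $\ell,\ell'$ crossing the closed segment of $g$ from $\ell_1$ to $\gamma\ell_1$,
\[
d(z(\ell),z(\ell'))\le C\sum_{W=X,Y,Z}d(c_W(\ell),c_W(\ell')).
\]
\end{claim}

\begin{proof}[Proof of the claim]
Writing $c_W$ for $c_W(\ell)$, we have
\[
z(\ell)=\exp_{c_Z}\Big(\big((1-t)u_X(c_X)+tu_Y(c_Y)-u_Z(c_Z)\big)\,\nabla u_Z(c_Z)\Big).
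\]
By Lemma \ref{lem:height}(i), the right hand side is a locally Lipschitz function of the triple $(c_X,c_Y,c_Z)$, and this triple stays in a compact set.
\end{proof}

Take finitely many plaques $P=R_1,\dots,R_n$ of $\mc{P}$, listed in order along $g$. Let $\ell_j,\ell_j'$ be the entry and exit sides of $R_j$, and set $\ell_{n+1}:=\gamma\ell_1$. The two claims and the triangle inequality give
\begin{align*}
L_Z(\gamma)&\le d(z(\ell_1),z(\ell_{n+1}))\\
&\le\sum_{j=1}^n d(z(\ell_j),z(\ell_j'))+\sum_{j=1}^n d(z(\ell_j'),z(\ell_{j+1}))\\
&\le\sum_{j=1}^n D(\bar v_{R_j}(g))+C\sum_{W=X,Y,Z}\Big(L_W(\gamma)-\sum_{j=1}^n D(v_{R_j}^W(g))\Big).
\end{align*}
In the last step we used that the segments $[c_W(\ell_j'),c_W(\ell_{j+1})]$ make up the part of one period of $g_W$ outside $R_1,\dots,R_n$. As the finite family exhausts $\mc{P}$, the terms in parentheses tend to $0$ by \eqref{eq:sum}. This proves \eqref{eq:goal}.
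\end{proof}

\subsection{Geodesic currents}

\begin{pro}
\label{pro:currents}
Inequality \eqref{eq:main} holds for every $\mu\in\mc{C}$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:defect}, $E$ is an increasing limit of non-negative continuous functions with compact support. Hence $\mu\mapsto\int E\,{\rm d}\mu$ is lower semicontinuous. Together with \ref{C3}, this shows that the currents satisfying \eqref{eq:main} form a closed cone $\mc{K}\subset\mc{C}$.

Let $\mc{U}\subset\mc{C}$ be the open set of currents giving positive mass to $\mc{G}-\lambda$. By Proposition \ref{pro:loops}, $\mc{K}$ contains every multiple of a closed curve that lies in $\mc{U}$, so $\mc{U}\subset\mc{K}$ by \ref{C1}. Finally, fix $\nu\in\mc{U}$, for instance a non-simple closed geodesic. Every $\mu\in\mc{C}$ is the limit of the currents $\mu+\nu/n\in\mc{U}$, so $\mc{K}=\mc{C}$.
\end{proof}

In particular, the closed leaves of $\lambda$ need no separate treatment.

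\subsection{Vanishing of the defect}

\begin{pro}
\label{pro:strict}
Let $\mu\in\mc{C}$ be such that every leaf of $\lambda$ crosses a geodesic in $\supp(\mu)$. If $\int E\,{\rm d}\mu=0$, then $X=Y$.
\end{pro}

\begin{proof}
The set $\{E>0\}$ is open and has measure zero, so it misses $\supp(\mu)$. By Lemma \ref{lem:defect} and the $\Gamma$-invariance of $\supp(\mu)$,
\begin{equation}
\label{eq:same}
v_P^X(g)=v_P^Y(g)\quad\text{whenever $g\in\supp(\mu)$ traverses a plaque $P$}.
\end{equation}
For each plaque $P$, let $A_P\in{\rm PSL}_2(\mb{R})$ be the isometry that sends the vertices of $P_X$ to the corresponding vertices of $P_Y$. For $\alpha\in\Gamma$ we have
\[
A_{\alpha P}=\rho_Y(\alpha)A_P\rho_X(\alpha)^{-1}.
\]
It therefore suffices to show that $A_P$ does not depend on $P$, since it then conjugates $\rho_X$ to $\rho_Y$.

\setcounter{claim}{0}
\begin{claim}
\label{claim:along}
If $g\in\supp(\mu)$ traverses $P$ and $Q$, then $A_P=A_Q$.
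\end{claim}

\begin{proof}[Proof of the claim]
Orient $g$ from $P$ to $Q$. By \eqref{eq:same}, each of $A_P$ and $A_Q$ maps the oriented line $g_X$ to the oriented line $g_Y$, and matches the entry points of its own plaque. By \ref{L1}, the distance along $g_W$ between the entry points of $P$ and $Q$ is the sum of $D(v_R^W(g))$ over the plaques $R$ from $P$, included, to $Q$, excluded. By \eqref{eq:same}, this distance is the same for $W=X$ and $W=Y$. So the orientation preserving isometries $A_P$ and $A_Q$ agree on $g_X$, and hence are equal.
\end{proof}

\begin{claim}
\label{claim:local}
Every $p\in\mb{H}^2$ has a neighborhood $B$ such that $A_P$ is the same for all plaques with $P_X\cap B\neq\emptyset$.
\end{claim}

\begin{proof}[Proof of the claim]
This is clear if $p$ lies in a plaque, so suppose that $p\in\ell_X$ for a leaf $\ell$. The geodesics crossing $\ell$ form an open set that meets $\supp(\mu)$, and therefore has positive measure. By \ref{C2} and Poincaré recurrence, it contains some $g\in\supp(\mu)$ whose orbit in the unit tangent bundle of $X$ is recurrent in both directions. This geodesic crosses translates of $\ell$ arbitrarily far in both directions, so it traverses every plaque that it meets.

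By \ref{L2}, every leaf meeting a small enough ball $B$ around $p$ crosses $g$. A plaque meeting $B$ does not contain $p$, so one of its sides meets $B$. The plaque is then met, and hence traversed, by $g$. Now apply Claim \ref{claim:along}.
\end{proof}

The union of the plaques is dense. By Claim \ref{claim:local}, the function equal to $A_P$ on each $P_X$ extends to a locally constant function on $\mb{H}^2$, and is therefore constant.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:convex} and \ref{thm:defect}}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
The defect is non-negative and lower semicontinuous by Lemma \ref{lem:defect}. Part (a) is Proposition \ref{pro:currents}, and part (b) is Proposition \ref{pro:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\mu$ be the current $\delta_\gamma$ in case (a), and the given measured lamination in case (b). Since $E\ge0$, inequality \eqref{eq:main} shows that $L_\mu$ is convex. In both cases, the additional hypothesis, lifted to the universal cover, says that every leaf of $\lambda$ crosses a geodesic in $\supp(\mu)$. Theorem \ref{thm:defect}(b) then gives $\int E\,{\rm d}\mu>0$ whenever $X\neq Y$ and $t\in(0,1)$, so that
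\[
L_\mu((1-t)X+tY)<(1-t)L_\mu(X)+tL_\mu(Y).\qedhere
\]
\end{proof}

\end{document}
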